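\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of asymptotic normality in spectral analysis for almost periodically correlated time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lenart's theorem on the asymptotic normality of the lag window spectral estimator for an $\alpha$-mixing, almost periodically correlated time series. It rests on Davydov's covariance inequality and Lyapunov's theorem, and needs neither a Rosenthal inequality nor a central limit theorem for dependent arrays. The argument lowers the number of moments from $6+3\delta$ to $4+2\delta$, weakens the mixing condition and admits larger bandwidths. Three inaccuracies in the published statement are corrected. The limit laws and the consistency of subsampling for the magnitudes of spectral density and coherence follow.
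\end{abstract}

\section{Introduction}

Many non-stationary time series have a second-order structure that repeats, exactly or approximately, over time. A zero-mean real series $\{X_t:t\in\Z\}$ is \emph{almost periodically correlated} (APC) when $B(t,\tau)=E(X_tX_{t+\tau})$ is an almost periodic function of $t$ at each lag $\tau$. Stationary and periodically correlated series are special cases. The spectral density of an APC series is a function $P(\nu,\omega)$ of two frequencies, supported on countably many lines parallel to the diagonal of $(0,2\pi]^2$.

For stationary mixing series, asymptotic normality of lag window estimators was obtained by Rosenblatt \cite{Ros84} under summability conditions on higher cumulants. Romano and Wolf \cite{RW} and Francq and Zako\"ian \cite{FZ} proved central limit theorems for arrays with a growing range of dependence. Lee and Subba Rao \cite{LS} studied general quadratic forms of non-stationary mixing series. The APC case is due to Lenart \cite{Len}. His main result, \cite[Theorem 3.2]{Len}, gives normality at every pair of frequencies and for an arbitrarily placed sample, and from it he derives the consistency of subsampling. His proof uses a Rosenthal inequality for mixing sequences to verify the conditions of \cite{FZ}. The limiting covariance comes from a long decomposition of a fourfold sum, supported by two lemmas on the Fourier series of $B$.

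Two observations shorten this proof. First, no cancellation is needed in moments above the second. If the sample is cut into blocks of suitable length, the triangle inequality, applied to the individual products $X_sX_t$, already gives Lyapunov's condition for all bandwidths allowed in \cite{Len}. Second, once two lags are fixed, the covariance reduces to a bounded bilinear form in two almost periodic functions. Its limit can therefore be found by testing on exponentials, for which the form factorizes. The other ingredients are classical. The big and small blocks are Bernstein's, used under mixing by Rosenblatt \cite{Ros56}. The fourth cumulant bound is that of Andrews \cite[Lemma 1]{And}. Passing to the limit lag by lag is familiar from the stationary theory \cite{Par}, and the subsampling argument is that of Politis, Romano and Wolf \cite{PRW}. All these steps are carried out in full below, and no result of \cite{Len} is used.

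Section \ref{s2} fixes the notation and assumptions. Section \ref{s3} states the limit theorems, checks that they cover those of \cite{Len}, and explains three corrections that the published statement requires. Section \ref{s4} treats subsampling. The proofs are collected in the Appendix.

\section{Definitions and assumptions}\label{s2}

Frequencies are read modulo $2\pi$. A function $f$ on $\Z$ is almost periodic if it is a uniform limit of trigonometric polynomials. It then has a shift-invariant mean $\M(f)=\lim_n n^{-1}\sum_{t=1}^nf(t)$, and it equals the sum of its Fourier series whenever that series converges absolutely (see \cite{Cor}). Our model is the following.
\begin{itemize}
\item[(A1)] \emph{The series $\{X_t:t\in\Z\}$ is real and $EX_t=0$.}
\item[(A2)] \emph{For each $\tau$, the function $B(\cdot,\tau)$ is almost periodic.}
\end{itemize}
Let $a(\lambda,\tau)$ be the mean of $t\mapsto B(t,\tau)\e^{-\im\lambda t}$. For each $\tau$ it vanishes outside a countable set of frequencies $\Lambda_\tau$. The next assumption serves only to control the bias.
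\begin{itemize}
\item[(A3)] \emph{For each frequency $x$,}
\[
z(x):=\sup_{\tau\in\Z}\ \sum_{\lambda\in\Lambda_\tau\setminus\{x\}}\frac{|a(\lambda,\tau)|}{|\sin((\lambda-x)/2)|}<\infty .
\]
\end{itemize}
For $k\ge0$, the mixing coefficient $\alpha(k)$ is the supremum of $|\Pr(A\cap A')-\Pr(A)\Pr(A')|$ over $t\in\Z$, $A\in\sigma(X_s:s\le t)$ and $A'\in\sigma(X_s:s\ge t+k)$.
\begin{itemize}
\item[(M)] \emph{For some $\delta>0$, with $\eta(k)=\alpha(k)^{\delta/(2+\delta)}$,}
\[
\sup_t\|X_t\|_{4+2\delta}<\infty,\qquad \sum_{k\ge0}(k+1)^2\eta(k)<\infty .
\]
\end{itemize}
The last assumption concerns the window and the bandwidth.
\begin{itemize}
\item[(B)] \emph{The real function $w$ is even, has bounded variation, vanishes outside $[-1,1]$ and equals $1$ on $[-\theta,\theta]$ for some $\theta>0$. The positive integers $L_n$ satisfy $L_n\to\infty$ and $L_n/n\to0$.}
\end{itemize}

Under (M), we have $|B(t,\tau)|\le C\eta(|\tau|)$; see the Appendix. Thus we may define
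\[
P(\nu,\omega)=\frac1{2\pi}\sum_{\tau\in\Z}a(\nu-\omega,\tau)\e^{-\im\nu\tau},\qquad g_0(\nu)=P(\nu,\nu).
\]
The sequence $a(0,\cdot)$ is non-negative definite, so $g_0\ge0$. Since $B$ is real and $B(t,\tau)=B(t+\tau,-\tau)$,
\begin{equation}\label{sym}
\overline{P(\nu,\omega)}=P(-\nu,-\omega)=P(\omega,\nu).
\end{equation}
When $g_0(\nu)g_0(\omega)>0$, the magnitude of coherence is $|\gamma(\nu,\omega)|=|P(\nu,\omega)|/\sqrt{g_0(\nu)g_0(\omega)}$.

\begin{remark}
Assumptions (A3) and (B) are implied by their namesakes in \cite{Len}. There the sums in (A3) are finite and tend to zero as $|\tau|\to\infty$, and $w$ is monotone and Lipschitz on $[0,1]$. The further assumptions (A4) and (A5) of \cite{Len}, on harmonizability and absolute continuity, are not needed.
\end{remark}

\section{Asymptotic distributions}\label{s3}

Let $c=c_n$ and $d=d_n\to\infty$ be arbitrary sequences of integers, and write $I=\{c+1,\dots,c+d\}$ and $L=L_{d}$. The estimator computed from $\{X_t:t\in I\}$ is
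\[
\hat G^{c,d}(\nu,\omega)=\frac1{2\pi d}\sum_{s,t\in I}w\Bigl(\frac{s-t}L\Bigr)X_sX_t\,\e^{-\im\nu s+\im\omega t}.
\]
Put $\rho=\int_{-1}^1w^2(x)\,\mathrm dx$ and
\[
S_n(\nu,\omega)=\sqrt{d/L}\,\bigl(\hat G^{c,d}(\nu,\omega)-E\hat G^{c,d}(\nu,\omega)\bigr).
\]
We begin with the covariance formula of \cite[Theorem 3.1]{Len}, here without (A3).

\begin{theorem}\label{tcov}
Under \textup{(A1), (A2), (M)} and \textup{(B)}, for all $(\nu_1,\omega_1)$ and $(\nu_2,\omega_2)$,
\[
E\bigl[S_n(\nu_1,\omega_1)\overline{S_n(\nu_2,\omega_2)}\bigr]\longrightarrow
\rho\bigl(P(\nu_1,\nu_2)\overline{P(\omega_1,\omega_2)}+P(\nu_1,-\omega_2)\overline{P(\nu_2,-\omega_1)}\bigr).
\]
\end{theorem}

To state the main theorem, let
\begin{gather*}
V=\rho\bigl(g_0(\nu)g_0(\omega)+|P(\nu,-\omega)|^2\bigr),\qquad
U=\rho\bigl(P(\nu,\omega)^2+P(\nu,-\nu)P(-\omega,\omega)\bigr),\\
\Sigma(\nu,\omega)=\frac12\begin{pmatrix}V+\Re U&\Im U\\ \Im U&V-\Re U\end{pmatrix},
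\end{gather*}
and denote the part of $P$ that the window discards by
\[
T_L(\nu,\omega)=\frac1{2\pi}\sum_{\tau\in\Z}\bigl(1-w(\tau/L)\bigr)a(\nu-\omega,\tau)\e^{-\im\nu\tau}.
\]

\begin{theorem}\label{tmain}
Let \textup{(A1), (A2), (M)} and \textup{(B)} hold, and let $L_n=o(n^{\delta/(4+3\delta)})$.
\begin{itemize}
\item[\textup{(i)}] At any finite set of points $(\nu,\omega)$, the real and imaginary parts of $S_n(\nu,\omega)$ converge jointly to a centered normal vector, and their covariances converge to those of the limit. At a single point the limiting covariance matrix is $\Sigma(\nu,\omega)$.
\item[\textup{(ii)}] Suppose also \textup{(A3)}. Then
\begin{equation}\label{clt}
\sqrt{\frac dL}\begin{pmatrix}\Re\bigl(\hat G^{c,d}(\nu,\omega)-P(\nu,\omega)\bigr)\\[2pt] \Im\bigl(\hat G^{c,d}(\nu,\omega)-P(\nu,\omega)\bigr)\end{pmatrix}\Longrightarrow\mathcal N_2\bigl(0,\Sigma(\nu,\omega)\bigr)
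\end{equation}
if and only if $\sqrt{d/L}\,T_L(\nu,\omega)\to0$.
\item[\textup{(iii)}] Suppose \textup{(A3)} and that, for some $r\ge2$,
\begin{equation}\label{rate}
\sum_{k\ge0}(k+1)^r\eta(k)<\infty,\qquad n=O(L_n^{2r+1}).
\end{equation}
Then \eqref{clt} holds at every $(\nu,\omega)\in(0,2\pi]^2$, and jointly at any finite set of points.
\end{itemize}
\end{theorem}

\begin{remark}\label{rcover}
Theorem 3.2 of \cite{Len} assumes $\sup_t\|X_t\|_{6+3\delta}<\infty$, a bandwidth of order $n^\kappa$ with $0<\kappa<\delta/(4+4\delta)$, and $\sum_k(k+1)^r\alpha(k)^{\delta/(r+2+\delta)}<\infty$ for an even integer
\[
r>\max\Bigl\{1+\frac{3\delta}2,\ \frac{1-\kappa}{2\kappa},\ \frac{2\kappa(1+\delta)}{\delta-2\kappa(1+\delta)}\Bigr\}.
\]
These conditions imply ours, with the same $\delta$ and $r$. Indeed, $4+2\delta<6+3\delta$, $\kappa<\delta/(4+3\delta)$, $r\ge2$, $\eta(k)\le\alpha(k)^{\delta/(r+2+\delta)}$ and $\kappa(2r+1)>1$. For the usual choice $L_n\asymp n^{1/5}$, we need moments of some order above $8$, whereas \cite{Len} needs an order above $18$.
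\end{remark}

\begin{remark}
The printed statement in \cite{Len} has to be corrected in three places.

(a) Its bandwidth condition is written $L_n=O(n^\kappa)$, but its proof also uses the matching lower bound, so we have read it as $L_n\asymp n^\kappa$. Some lower bound is necessary. Take the stationary Gaussian autoregression with $B(t,\tau)=2^{-|\tau|}$, which mixes geometrically, with $w=\mathbf 1_{[-1,1]}$ and $L_n\sim\log\log n$. Then $T_L(2\pi,2\pi)=2^{-L}/\pi$, and \eqref{clt} fails. Parts (i) and (ii) above need only the upper bound. They therefore prove \eqref{clt} in every case of the literal hypotheses in which it is true.

(b) The printed covariance matrix lacks the factor $\rho$. For independent standard normal $X_t$ and $w=\mathbf 1_{[-1,1]}$, a direct count gives
\[
\operatorname{Var}S_n(2\pi,2\pi)=\frac{2\,\#\{(s,t)\in I^2:|s-t|\le L\}}{4\pi^2dL}\longrightarrow\frac1{\pi^2},
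\]
while the printed value is $1/(2\pi^2)$. Apart from $\rho$, the printed diagonal entries agree with ours.

(c) The off-diagonal entry is printed as $-(\Re P)^2(\Im P)^2-\frac12\Im\bigl(P(\nu,-\nu)P(-\omega,\omega)\bigr)$, with $P=P(\nu,\omega)$. Its first term is homogeneous of degree $8$ in the series, whereas the covariance has degree $4$. The correct entry is $\frac12\Im U$. Both (b) and (c) are forced by \cite[Theorem 3.1]{Len} itself.
\end{remark}

We turn to the magnitudes. Fix $(\nu,\omega)$. Let $\vartheta$ be either $|P(\nu,\omega)|$ or $|\gamma(\nu,\omega)|$, and let $\hat\vartheta^{c,d}$ be, respectively,
\[
|\hat G^{c,d}(\nu,\omega)|\qquad\text{or}\qquad|\hat G^{c,d}(\nu,\omega)|\big/|\hat G^{c,d}(\nu,\nu)\hat G^{c,d}(\omega,\omega)|^{1/2},
\]
with value $0$ if the denominator vanishes. Let $\Psi$ be the limiting covariance matrix of the real vector $(\Re S_n(\nu,\omega),S_n(\nu,\nu),S_n(\omega,\omega),\Im S_n(\nu,\omega))$.

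\begin{corollary}\label{cmag}
Let the assumptions of Theorem \ref{tmain}\textup{(iii)} hold and let $g_0(\nu)g_0(\omega)>0$. If $P(\nu,\omega)\ne0$, suppose that $\det\Sigma(\nu,\omega)\ne0$ for $\vartheta=|P|$, or that $\det\Psi\ne0$ for $\vartheta=|\gamma|$. Then $\sqrt{d/L}\,(\hat\vartheta^{c,d}-\vartheta)$ has a limit law with a continuous distribution function $J$, which does not depend on $\{c_n\}$ or $\{d_n\}$.
\begin{itemize}
\item[\textup{(i)}] If $P(\nu,\omega)=0$, the limit is $|Z|$, respectively $|Z|/\sqrt{g_0(\nu)g_0(\omega)}$, where $Z\sim\mathcal N_2(0,\Sigma(\nu,\omega))$.
\item[\textup{(ii)}] Otherwise it is $\mathcal N_1(0,D\Psi D^{\mathrm T})$, where $D$ is the gradient of $(x_1^2+x_4^2)^{1/2}$, respectively of $(x_1^2+x_4^2)^{1/2}(x_2x_3)^{-1/2}$, at $(\Re P(\nu,\omega),g_0(\nu),g_0(\omega),\Im P(\nu,\omega))$.
\end{itemize}
\end{corollary}

\section{Subsampling procedure and consistency}\label{s4}

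Write $v_n=\sqrt{n/L_n}$ and $\hat\vartheta_n=\hat\vartheta^{0,n}$. With subsamples of length $b=b(n)$, the distribution function of $v_n(\hat\vartheta_n-\vartheta)$ is estimated by
\[
\hat J_n(x)=\frac1{n-b+1}\sum_{c=0}^{n-b}\mathbf 1\bigl\{v_b(\hat\vartheta^{c,b}-\hat\vartheta_n)\le x\bigr\}.
\]
For $0<p<1$, let $\hat x_n(p)=\inf\{x:\hat J_n(x)\ge p\}$.

\begin{theorem}\label{tsub}
In the setting of Corollary \ref{cmag}, let $b\to\infty$, $b/n\to0$ and $v_b/v_n\to0$. Then $\sup_x|\hat J_n(x)-J(x)|\to0$ in probability, and
\[
\Pr\bigl(v_n(\hat\vartheta_n-\vartheta)\le\hat x_n(p)\bigr)\longrightarrow p .
\]
\end{theorem}

For $L_n\asymp n^\kappa$, the condition $v_b/v_n\to0$ follows from $b/n\to0$. We thus recover Theorems 4.1 and 4.2 of \cite{Len}.

\section{Conclusions and open problems}

Each assumption has one role in the proof. Mixing and moments give normality for any banded quadratic form with bounded coefficients and convergent normalized variance. Almost periodicity identifies that variance, and (A3) controls the bias. The exponent $\delta/(4+3\delta)$ is what the triangle inequality allows, and we do not claim that it is optimal. We leave open whether an equally short argument reaches all bandwidths $L_n=o(n)$ under (M).

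\section*{Appendix}

Throughout, $C$ denotes constants that do not depend on $n$ or on the summation indices. We use two classical results.

\emph{Davydov's inequality} (\cite{Dav}; \cite[Theorem 3, p.~9]{Dou}). If real variables $Y$ and $Y'$ are measurable with respect to $\sigma(X_s:s\le t)$ and $\sigma(X_s:s\ge t+k)$, and $p,q\in[1,\infty]$ satisfy $1/p+1/q<1$, then
\begin{equation}\label{dav}
|\cov(Y,Y')|\le8\,\alpha(k)^{1-1/p-1/q}\|Y\|_p\|Y'\|_q .
\end{equation}

\emph{Lyapunov's theorem.} If the variables $\xi_j$ in each row of an array are independent and centered, $\sum_jE\xi_j^2\to\sigma^2\ge0$ and $\sum_jE|\xi_j|^{2+\delta}\to0$, then $\sum_j\xi_j\Rightarrow\mathcal N_1(0,\sigma^2)$.

We first prove two lemmas on the centered forms
\[
Q(q)=\sum_{s,t}q_{st}(X_sX_t-R_{st}),\qquad R_{st}=E(X_sX_t),
\]
where $q$ is a finitely supported real array. The fourth cumulant, which is symmetric in its arguments, is given by
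\begin{equation}\label{wick}
\cov(X_sX_t,X_uX_v)=R_{su}R_{tv}+R_{sv}R_{tu}+\cum(s,t,u,v).
\end{equation}

\begin{lemma}\label{lvar}
Under \textup{(A1)} and \textup{(M)},
\[
|R_{st}|\le C\eta(|s-t|),\qquad \sup_s\sum_{t,u,v}|\cum(s,t,u,v)|\le C,\qquad E\,Q(q)^2\le C\sum_{s,t}q_{st}^2 .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, products of $j\le4$ of the $X_t$ are bounded in the norm of order $(4+2\delta)/j$. By \eqref{dav}, two products with at most four factors in all, separated in time by a gap $k$, therefore have covariance at most $C\eta(k)$ in absolute value. This gives the first bound.

Let $s\le t\le u\le v$, and split these indices at their largest consecutive gap, of length $k$. If it is the middle gap, write
\[
\cum(s,t,u,v)=\cov(X_sX_t,X_uX_v)-R_{su}R_{tv}-R_{sv}R_{tu}.
\]
If it is the first gap, write
\[
\cum(s,t,u,v)=\cov(X_s,X_tX_uX_v)-R_{st}R_{uv}-R_{su}R_{tv}-R_{sv}R_{tu},
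\]
and treat the last gap symmetrically. Every term contains a covariance across the gap, so $|\cum|\le C\eta(k)$. There are at most $C(k+1)^2$ quadruples, in any order, with one index prescribed and largest gap $k$. The second bound now follows from (M).

By \eqref{wick} and the first two bounds, $\sum_{u,v}|\cov(X_sX_t,X_uX_v)|\le C$ for all $s,t$. Expanding $EQ(q)^2$ and using $2|q_{st}q_{uv}|\le q_{st}^2+q_{uv}^2$ (Schur's test) gives the third.
\end{proof}

\begin{lemma}\label{lclt}
Assume \textup{(A1), (M)} and $1\le L=o(d^{\delta/(4+3\delta)})$. Let the real arrays $q=q^{(n)}$ be uniformly bounded and vanish unless $s,t\in I$ and $|s-t|\le L$. If $EQ(q)^2/(dL)\to\sigma^2$, then $Q(q)/\sqrt{dL}\Rightarrow\mathcal N_1(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Put
\[
\ell=\lfloor d^{\delta/(4+3\delta)}\rfloor,\qquad m=\lceil\ell^{2/3}\rceil,\qquad N=\lfloor d/\ell\rfloor,
\]
so that $L+m=o(\ell)$ and $\ell=o(d)$. Cut $I$ into $N$ consecutive intervals of length $\ell$ and a remainder. Delete the last $m$ points of each interval to obtain blocks $I_1,\dots,I_N$, and set
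\[
\xi_j=\frac1{\sqrt{dL}}\sum_{s,t\in I_j}q_{st}(X_sX_t-R_{st}).
\]

\emph{Step} 1: \emph{the omitted terms.} A pair $(s,t)$ with $q_{st}\ne0$ is missing from $\sum_j\xi_j$ only if $s$ lies outside the blocks or among the first or last $L$ points of a block. There are at most $N(m+2L)+\ell=o(d)$ such $s$, and hence $o(dL)$ such pairs. By Lemma \ref{lvar},
\begin{equation}\label{approx}
\Bigl\|\frac{Q(q)}{\sqrt{dL}}-\sum_j\xi_j\Bigr\|_2\to0 .
\end{equation}

\emph{Step} 2: \emph{Lyapunov's condition.} The sum defining $\xi_j$ has at most $3\ell L$ non-zero terms. The triangle inequality gives $\|\xi_j\|_{2+\delta}\le C\ell\sqrt{L/d}$. Since $\ell^{4+3\delta}\le d^\delta$,
\[
\sum_jE|\xi_j|^{2+\delta}\le C\,\frac d\ell\Bigl(\frac{\ell^2L}d\Bigr)^{1+\delta/2}
=C\Bigl(\frac{\ell^{4+3\delta}}{d^{\delta}}\Bigr)^{1/2}\Bigl(\frac L\ell\Bigr)^{1+\delta/2}\to0 .
\]

\emph{Step} 3: \emph{independence.} As $\eta$ is non-increasing, (M) gives $k^3\eta(k)\le C\sum_{j\ge k/2}j^2\eta(j)\to0$. The blocks $I_i$ and $I_j$ are at least $|i-j|m$ apart, and $m^3\ge\ell^2$. So \eqref{dav}, with both exponents $2+\delta$, yields
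\[
\sum_{i\ne j}|E\xi_i\xi_j|\le C\,\frac d\ell\cdot\frac{\ell^2L}d\sum_{k\ge1}(km)^{-3}\le C\,\frac L\ell\to0 .
\]
Together with \eqref{approx}, this shows that $\sum_jE\xi_j^2\to\sigma^2$. Next, split off one block at a time from the characteristic function, applying \eqref{dav} with both exponents infinite to real and imaginary parts. Since $N\le C\ell^{2(2+\delta)/\delta}$, we get, for real $x$,
\[
\Bigl|E\e^{\im x\sum_j\xi_j}-\prod_jE\e^{\im x\xi_j}\Bigr|\le32N\alpha(m)\le C\bigl(\ell^2\eta(m)\bigr)^{(2+\delta)/\delta}\to0 .
\]
By Lyapunov's theorem for independent copies of the $\xi_j$, the product tends to $\e^{-\sigma^2x^2/2}$. The lemma follows from \eqref{approx}.
\end{proof}

In the next two proofs we use the almost periodic functions
\[
f_\tau^{\nu,\omega}(t)=R_{t+\tau,t}\,\e^{-\im\nu(t+\tau)+\im\omega t}.
\]
They satisfy
\begin{equation}\label{f}
|f_\tau^{\nu,\omega}|\le C\eta(|\tau|),\qquad \M(f_\tau^{\nu,\omega})=a(\nu-\omega,\tau)\e^{-\im\nu\tau},\qquad\sum_\tau\M(f_\tau^{\nu,\omega})=2\pi P(\nu,\omega).
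\end{equation}

\begin{proof}[Proof of Theorem \ref{tcov}]
We claim that, for almost periodic $f$ and $g$,
\begin{equation}\label{avg}
A_n(f,g):=\frac1{dL}\sum_{|j|\le L}w^2(j/L)\sum_{v\in I}f(v+j)g(v)\longrightarrow\rho\,\M(f)\M(g).
\end{equation}
Both sides are bilinear and bounded by $C\sup|f|\sup|g|$. It thus suffices to take $f(t)=\e^{\im\lambda t}$ and $g(t)=\e^{\im\mu t}$, for which
\[
A_n(f,g)=\frac1L\sum_jw^2(j/L)\e^{\im\lambda j}\ \cdot\ \frac1d\sum_{v\in I}\e^{\im(\lambda+\mu)v}.
\]
If $\lambda\ne0$, the first factor is $O(1/L)$ by summation by parts, because $w^2$ has bounded variation. If $\lambda=0$, the first factor tends to $\rho$ and the second to $\mathbf 1\{\mu=0\}$, wherever $I$ is placed. This proves \eqref{avg}.

Let $W(s,t)=w((s-t)/L)\mathbf 1\{s,t\in I\}$. The expectation in the theorem, multiplied by $(2\pi)^2$, equals
\[
\frac1{dL}\sum_{s,t,u,v}W(s,t)W(u,v)\cov(X_sX_t,X_uX_v)\,\e^{-\im(\nu_1s-\omega_1t-\nu_2u+\omega_2v)}.
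\]
Insert \eqref{wick}. The cumulant contributes $O(1/L)$ by Lemma \ref{lvar}. With $s=u+h$ and $t=v+k$, the term $R_{su}R_{tv}$ contributes $\sum_{h,k}\Gamma_n(h,k)$, where
\[
\Gamma_n(h,k)=\frac1{dL}\sum_{u,v}W(u+h,v+k)W(u,v)\,f_h^{\nu_1,\nu_2}(u)\,\overline{f_k^{\omega_1,\omega_2}(v)} .
\]
Fix $h,k$ and put $u=v+j$. For each $|j|\le L$, the restrictions $u,\,u+h,\,v+k\in I$ exclude only $O(L)$ values of $v\in I$. Also, $\sum_j|w((j+h-k)/L)-w(j/L)|\le C|h-k|$ by bounded variation. Hence
\[
\Gamma_n(h,k)=A_n\bigl(f_h^{\nu_1,\nu_2},\overline{f_k^{\omega_1,\omega_2}}\bigr)+O(L/d+1/L).
\]
Moreover, $|\Gamma_n(h,k)|\le C\eta(|h|)\eta(|k|)$ for all $n,h,k$, and this bound is summable. By \eqref{f}, \eqref{avg} and dominated convergence,
\[
\sum_{h,k}\Gamma_n(h,k)\longrightarrow(2\pi)^2\rho\,P(\nu_1,\nu_2)\overline{P(\omega_1,\omega_2)}.
\]
Finally, $W$ is symmetric. Interchanging $u$ and $v$ therefore turns the contribution of $R_{sv}R_{tu}$ into the one just computed, with $(\nu_2,\omega_2)$ replaced by $(-\omega_2,-\nu_2)$. Since $P(\omega_1,-\nu_2)=P(\nu_2,-\omega_1)$ by \eqref{sym}, the formula follows.
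\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
(i) We have $\overline{S_n(\nu,\omega)}=S_n(-\nu,-\omega)$. Theorem \ref{tcov} thus gives the convergence of all covariances between real and imaginary parts. Any real linear combination of these parts has the form $Q(q)/\sqrt{dL}$ with $q$ as in Lemma \ref{lclt}. That lemma and the Cram\'er--Wold device give joint normality. At a single point, Theorem \ref{tcov} and \eqref{sym} yield $E|S_n|^2\to V$ and $ES_n^2\to U$. The matrix $\Sigma$ is then read off from
\[
2(\Re S_n)^2=|S_n|^2+\Re(S_n^2),\quad 2(\Im S_n)^2=|S_n|^2-\Re(S_n^2),\quad 2\Re S_n\Im S_n=\Im(S_n^2).
\]

(ii) Write $x=\nu-\omega$ and $f_\tau=f_\tau^{\nu,\omega}$. By (A3), the Fourier series of $B(\cdot,\tau)$ converges absolutely, so
\[
f_\tau(t)-\M(f_\tau)=\e^{-\im\nu\tau}\sum_{\lambda\in\Lambda_\tau\setminus\{x\}}a(\lambda,\tau)\e^{\im(\lambda-x)t}.
\]
Summing the geometric progressions shows that the sum of this expression over any interval has modulus at most $z(x)$. For $|\tau|\le L<d$, the interval $I\cap(I-\tau)$ has $d-|\tau|$ points, and $|\tau\M(f_\tau)|\le C$ by \eqref{f} and (M). Therefore
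\begin{align*}
E\hat G^{c,d}(\nu,\omega)&=\frac1{2\pi}\sum_{|\tau|\le L}w(\tau/L)\,\frac1d\sum_{t\in I\cap(I-\tau)}f_\tau(t)\\
&=\frac1{2\pi}\sum_{|\tau|\le L}w(\tau/L)\bigl(\M(f_\tau)+O(1/d)\bigr)=P(\nu,\omega)-T_L(\nu,\omega)+O(L/d).
\end{align*}
Thus $\sqrt{d/L}\,(\hat G^{c,d}-P)$ differs from $S_n$ by the non-random quantity $-\sqrt{d/L}\,T_L+o(1)$. A non-random shift preserves a limit law if and only if it tends to zero.

(iii) By (B), \eqref{f} and \eqref{rate},
\[
|T_L(\nu,\omega)|\le C\sum_{k>\theta L}\eta(k)\le CL^{-r}\sum_{k>\theta L}k^r\eta(k)=o(L^{-r})=o\bigl(\sqrt{L/d}\bigr).
\]
So the shift in (ii) tends to zero at every point, and (i) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmag}]
Apply Theorem \ref{tmain}(iii) at $(\nu,\omega)$, $(\nu,\nu)$ and $(\omega,\omega)$. If $P(\nu,\omega)=0$, the continuous mapping theorem and Slutsky's lemma give (i). The law of $|Z|$ has no atoms because $\operatorname{trace}\Sigma=V>0$. If $P(\nu,\omega)\ne0$, the delta method gives (ii). The variance is positive by the determinant assumption, since $(D_1,D_4)\ne(0,0)$, and $D_2=D_3=0$ in the case $\vartheta=|P|$.
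\end{proof}

\begin{proof}[Proof of Theorem \ref{tsub}]
Let $F_n$ be $\hat J_n$ with $\hat\vartheta_n$ replaced by $\vartheta$, and fix $x$. Corollary \ref{cmag}, with $d_n=b$, holds along every sequence $c_n$. Hence $\Pr(v_b(\hat\vartheta^{c,b}-\vartheta)\le x)\to J(x)$ uniformly in $c$, and $EF_n(x)\to J(x)$. Two of the indicators in $F_n(x)$ whose starting points differ by $k\ge b$ have covariance at most $\alpha(k-b+1)$ in absolute value. So
\[
\operatorname{Var}F_n(x)\le\frac2{n-b+1}\Bigl(b+\sum_{k\ge1}\alpha(k)\Bigr)\to0 .
\]
Since $F_n$ is a distribution function and $J$ is continuous, convergence on finite grids gives $\sup_x|F_n(x)-J(x)|\to0$ in probability. Now $\hat J_n(x)=F_n(x+v_b(\hat\vartheta_n-\vartheta))$, and the shift is $O_p(v_b/v_n)=o_p(1)$. The first assertion follows from the uniform continuity of $J$.

For small $\varepsilon>0$, choose $x_\pm$ with $J(x_\pm)=p\pm\varepsilon$. By the first assertion, $x_-\le\hat x_n(p)\le x_+$ with probability tending to one. As $v_n(\hat\vartheta_n-\vartheta)$ has limiting distribution function $J$, every limit point of the coverage probability lies in $[p-\varepsilon,p+\varepsilon]$. Letting $\varepsilon\to0$ gives the second assertion.
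\end{proof}

\end{document}
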